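\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmin}{d_{\min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Phase doubling and expander graphs]{Phase doubling shows that expander
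graphs are globally synchronizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the homogeneous Kuramoto model, identical oscillators sit at the vertices of
a graph and attract each other along its edges. Abdalla, Bandeira, Kassabov,
Souza, Strogatz, and Townsend proved that on a good enough expander they
synchronize from almost every initial state. We prove this theorem, under a
weaker hypothesis, in less than a page. Write the phases as a vector $z$ of unit
complex numbers with mean $\rho$. At an equilibrium with positive semidefinite
Hessian, $z(z-\rho)$ has at least twice the Dirichlet energy of $z-\rho$, although
the two vectors have the same modulus at every vertex. On an expander this forces
$z=\rho$. The argument also simplifies a later proof by McRae, with no loss in the
constants. In particular, it covers Erd\H{o}s--R\'enyi graphs with
$p\geq(1+\eps)(\log n)/n$ and regular graphs with expansion parameter below $1/3$.
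We show that the constant $1/3$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Fireflies on a riverbank and pacemaker cells in the heart settle on a common
rhythm without any conductor. In 1975, Kuramoto~\cite{Kuramoto} proposed a model
of this behavior that has since become standard. We consider its homogeneous
version on a graph $G=(V,E)$ with adjacency matrix $A$. Each vertex $x$ carries a
phase $\theta_x\in\RR/2\pi\ZZ$, and in a frame rotating at the common frequency the
phases obey
\begin{equation}\label{eq:kuramoto}
  \frac{\mathrm{d}\theta_x}{\mathrm{d}t}
  =-\sum_{y\in V}A_{x,y}\sin(\theta_x-\theta_y),\qquad x\in V.
\end{equation}
This is the gradient flow $\mathrm{d}\theta/\mathrm{d}t=-\nabla\cE_G(\theta)$ of the
energy
\begin{equation}\label{eq:energy}
  \cE_G(\theta)=\frac12\sum_{x,y\in V}A_{x,y}\bigl(1-\cos(\theta_x-\theta_y)\bigr).
\end{equation}
A state is \emph{fully synchronized} if all its phases are equal. Such states
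minimize the energy, but on some graphs, such as long cycles, the flow can be
trapped elsewhere.

\begin{definition}[Globally synchronizing graph]
A graph is \emph{globally synchronizing} if the solution of~\eqref{eq:kuramoto}
converges to a fully synchronized state for almost every initial state.
\end{definition}

Ling, Xu, and Bandeira~\cite{LXB} conjectured that the Erd\H{o}s--R\'enyi graph
$G(n,p)$ has this property just above its connectivity threshold. Abdalla,
Bandeira, Kassabov, Souza, Strogatz, and Townsend~\cite{ABKSST} confirmed the
conjecture. We state their result with the error bound that our proof gives.

\begin{theorem}\label{thm:gnp}
Fix $\eps>0$ and let $p\geq(1+\eps)(\log n)/n$. Then $G(n,p)$ is globally
synchronizing with probability at least $1-n^{-\eps+o(1)}$.
\end{theorem}

They deduced it from their main theorem, a deterministic statement about expander
graphs, which appears below as Corollary~\ref{cor:original}. Our purpose is to give
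a very short proof of that theorem.

\subsection{Proof overview}

Record a state as the vector $z$ with entries $z_x=e^{i\theta_x}$, so that $z^2$ is
the state with every phase doubled. Let $Q$ be the quadratic form of the graph
Laplacian, and suppose that $\theta$ is an equilibrium with positive semidefinite
Hessian. The condition on the Hessian implies that doubling the phases at least
doubles $Q$. The equilibrium equations imply that $z$ and $z^2$ are orthogonal
for $Q$. By Pythagoras' theorem,
\[
  Q\bigl(z(z-\rho)\bigr)\geq 2\,Q(z-\rho)\qquad\text{for every constant }\rho.
\]
Now let $\rho$ be the mean of $z$. The vectors $z(z-\rho)$ and $z-\rho$ have the same
modulus at every vertex. Hence the degrees, however uneven, contribute the same
amount to both values of $Q$, and the adjacency matrix alone must account for the
factor $2$. On an expander it cannot do so unless $z-\rho=0$.

\subsection{Notation}

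Throughout, $G$ has $n$ vertices, diagonal degree matrix $D$, minimum degree $\dmin$,
and Laplacian $L=D-A$. We write $\one$ for the all-ones vector, $J=\one\one^\top$, and
$\preceq$ for the positive semidefinite order. Matrix norms are operator norms.
Vectors in $\CC^V$ are multiplied entrywise, and
$\ip{f}{g}=\sum_x f_x\overline{g_x}$. The \emph{Dirichlet energy} of $f\in\CC^V$ is
\[
  Q(f):=\ip{f}{Lf}=\frac12\sum_{x,y\in V}A_{x,y}\,|f_x-f_y|^2 .
\]
Given a parameter $d>0$, thought of as the typical degree, we follow~\cite{ABKSST}
and set
\[
  \Delta_A:=A-(d/n)J,\qquad \Delta_L:=L-dI+(d/n)J .
\]

\subsection{Main results: regular graphs}

\begin{definition}
The graph $G$ is an \emph{$(n,d,\alpha)$-expander} if $\norm{\Delta_A}\leq\alpha d$.
\end{definition}

The next theorem was proved in~\cite{ABKSST} for $\alpha\leq0.0816$, with the help of
numerical computations, and by McRae~\cite{McRae} in the range stated.

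\begin{theorem}\label{thm:regular}
A $d$-regular $(n,d,\alpha)$-expander with $\alpha<1/3$ is globally synchronizing.
\end{theorem}

\begin{corollary}\label{cor:ramanujan}
Fix $d\geq35$. Every $d$-regular Ramanujan graph is globally synchronizing, and so
is a uniformly random $d$-regular graph with probability tending to one.
\end{corollary}

\begin{proof}
Here Ramanujan means, as in~\cite{ABKSST}, that $\norm{\Delta_A}\leq2\sqrt{d-1}$.
Friedman~\cite{Friedman} proved that for fixed $d\geq3$ and $\eps>0$, a random
$d$-regular graph has $\norm{\Delta_A}\leq2\sqrt{d-1}+\eps$ with probability tending
to one. It remains to note that $2\sqrt{d-1}<d/3$ for $d\geq35$.
\end{proof}

We also show that the constant in Theorem~\ref{thm:regular} cannot be raised.

\begin{proposition}\label{prop:sharp}
For every $\alpha>1/3$, there are $n$, $d$ and a $d$-regular $(n,d,\alpha)$-expander
that is not globally synchronizing.
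\end{proposition}

\subsection{Main results: non-regular graphs}

When the degrees vary, the notion of expansion in~\cite{ABKSST} also involves the
Laplacian.

\begin{definition}
An $(n,d,\alpha)$-expander is an \emph{$(n,d,\alpha,c^-,c^+)$-expander} if
\[
  c^-dI\preceq\Delta_L\preceq c^+dI .
\]
\end{definition}

This is the statement that we prove. The parameter $c^+$ plays no role in it.

\begin{theorem}\label{thm:main}
An $(n,d,\alpha,c^-,c^+)$-expander with $2\alpha<1+c^-$ is globally synchronizing.
\end{theorem}

It contains the main theorem of~\cite{ABKSST}.

\begin{corollary}[{\cite[Theorem 1.10]{ABKSST}}]\label{cor:original}
An $(n,d,\alpha,c^-,c^+)$-expander is globally synchronizing provided that $c^->-1$,
$\alpha\leq1/5$ and
\begin{equation}\label{eq:original}
  \frac{32\alpha(1+4c^+-3c^-)}{(1+c^-)^2}\,
  \log\Bigl(\frac{1+c^++\alpha}{2\alpha}\Bigr)<1 .
\end{equation}
\end{corollary}

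\begin{proof}
Since $\Delta_L\one=0$, we have $c^-\leq0\leq c^+$. So $1+4c^+-3c^-\geq1+c^->0$, and the
logarithm is at least $\log3>1$. Thus~\eqref{eq:original} gives $32\alpha<1+c^-$, and
Theorem~\ref{thm:main} applies.
\end{proof}

For the applications, the following form is convenient. Its regular case is
Theorem~\ref{thm:regular}.

\begin{corollary}\label{cor:degree}
An $(n,d,\alpha)$-expander with $\dmin>3\alpha d$ is globally synchronizing.
\end{corollary}

\begin{proof}
We have $\Delta_L=D-dI-\Delta_A\succeq(\dmin-d-\alpha d)I$. So Theorem~\ref{thm:main}
applies with $1+c^-=\dmin/d-\alpha>2\alpha$ and any sufficiently large $c^+$.
\end{proof}

\subsection{Related work}

The proof in~\cite{ABKSST} develops a method of Kassabov, Strogatz, and
Townsend~\cite{KST}. It enlarges an arc of the circle step by step and counts the
phases inside it, using a kernel inequality, bounds on two order parameters, and
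several mixing estimates. Jain, Mizgerd, and Sawhney~\cite{JMS} went on to show that
the random graph process is globally synchronizing once it is connected.

A second approach comes from low-rank optimization. Improving on
Ling~\cite{Ling1}, Rakoto Endor and Waldspurger~\cite{REW} constructed a dual
certificate to show that a Laplacian with condition number below $2$ suffices;
see also~\cite{Ling2}. McRae~\cite[Theorem 2.1]{McRae} shortened their proof and
allowed $L$ to be replaced by $P^{-1/2}LP^{-1/2}$ for any positive diagonal
matrix $P$. His is the simplest earlier route to these results that we know, and it
is the work closest to ours. It gives Theorems~\ref{thm:gnp} and~\ref{thm:regular},
and Theorem~\ref{thm:main} can be derived from it with $P=D+\alpha dI$. Apart from
Proposition~\ref{prop:sharp}, then, our contribution is the proof.

Both ingredients of our Lemma~\ref{lem:doubling} have appeared before. Testing the
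Hessian against $z$ goes back to~\cite{BBV,LXB}. Using the equilibrium equations to
cancel a term involving the mean is due to~\cite{REW,McRae}, and the lemma is a
reformulation, for the circle, of an intermediate inequality in McRae's proof.
With $w=z-\rho\one$, he expresses that inequality through the Hadamard product
\[
  M_{x,y}=\operatorname{Re}(w_x\overline{w_y})\operatorname{Re}(z_x\overline{z_y}),
\]
and must then bound $\operatorname{Tr}(LM)$ from above. This takes the Schur product
theorem, a projection of $M$ away from the kernel of the Laplacian, and a lower
bound on the removed part by a trace--Frobenius inequality. For a non-regular
graph, one must also convert expansion into a condition number. Our observation is
that the inequality can be expressed through the single vector $zw$. The identity
$|z_xw_x|=|w_x|$ then replaces all of these steps, and the definition of an expander
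applies as it stands.

\subsection{Outline}

Section~\ref{sec:prelim} recalls the usual reduction from the dynamics to first- and
second-order conditions. Section~\ref{sec:doubling} contains the whole proof of
Theorem~\ref{thm:main}. The remaining sections are not needed for it:
Section~\ref{sec:regular} proves Proposition~\ref{prop:sharp},
Section~\ref{sec:gnp} proves Theorem~\ref{thm:gnp}, and
Section~\ref{sec:discussion} discusses extensions.

\section{Preliminaries on equilibria and stability}\label{sec:prelim}

Differentiating~\eqref{eq:energy} shows that $\theta$ is a critical point of $\cE_G$
exactly when
\begin{equation}\label{eq:first}
  \sum_{y\in V}A_{x,y}\sin(\theta_x-\theta_y)=0\qquad\text{for all }x\in V,
\end{equation}
and that the Hessian at $\theta$ is positive semidefinite exactly when
\begin{equation}\label{eq:second}
  \sum_{x,y\in V}A_{x,y}\cos(\theta_x-\theta_y)\,|f_x-f_y|^2\geq0
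\end{equation}
for all $f\in\RR^V$. Adding the inequalities for the real and imaginary parts
extends~\eqref{eq:second} to $f\in\CC^V$. We call $\theta$ \emph{second-order stable}
if it satisfies both conditions.

As in the earlier proofs, we use two general facts about the flow
$\mathrm{d}\theta/\mathrm{d}t=-\nabla F(\theta)$ of a real analytic function $F$ on a
torus.
\begin{itemize}
\item[(i)] Every solution converges to a critical point of $F$
(\L ojasiewicz~\cite{Loj}).
\item[(ii)] The initial states whose solutions converge to a critical point at which
the Hessian has a negative eigenvalue form a set of measure zero
(see~\cite[Lemma A.1]{GLPR}).
\end{itemize}
Consequently, $G$ is globally synchronizing if all its second-order stable states
are fully synchronized.

\section{The doubling argument}\label{sec:doubling}

\begin{lemma}[Doubling lemma]\label{lem:doubling}
Let $\theta$ be second-order stable and let $z_x=e^{i\theta_x}$. Then
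$Q(z^2-\rho z)\geq2Q(z)$ for every $\rho\in\CC$.
\end{lemma}

\begin{proof}
For all $x,y\in V$,
\[
  |z_x^2-z_y^2|^2=|z_x+z_y|^2\,|z_x-z_y|^2
  =\bigl(2+2\cos(\theta_x-\theta_y)\bigr)\,|z_x-z_y|^2 .
\]
Summing over the edges and using~\eqref{eq:second} with $f=z$ gives
$Q(z^2)\geq2Q(z)$.

By~\eqref{eq:first}, the number
$\mu_x:=\overline{z_x}\,(Lz)_x=\sum_yA_{x,y}(1-e^{i(\theta_y-\theta_x)})$ is real. Since
$(Lz)_x=\mu_xz_x$ and the columns of $L$ sum to zero,
\[
  \ip{z^2}{Lz}=\sum_{x\in V}z_x^2\,\mu_x\overline{z_x}
  =\sum_{x\in V}\mu_xz_x=\sum_{x\in V}(Lz)_x=0 .
\]
Therefore $Q(z^2-\rho z)=Q(z^2)+|\rho|^2Q(z)\geq2Q(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta$ be second-order stable, let $z_x=e^{i\theta_x}$, and put
\[
  \rho:=\frac1n\sum_{x\in V}z_x,\qquad w:=z-\rho\one,\qquad u:=zw=z^2-\rho z .
\]
Then $Jw=0$, and $Q(u)\geq2Q(z)=2Q(w)$ by Lemma~\ref{lem:doubling}. Moreover,
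$|u_x|=|w_x|$ for every $x$, so $\norm{u}=\norm{w}$ and $\ip{u}{Du}=\ip{w}{Dw}$. Hence
\begin{align*}
  (1+c^-)d\,\norm{w}^2
  &\leq Q(w)
    &&\text{as $\Delta_L\succeq c^-dI$ and $Jw=0$,}\\
  &\leq Q(u)-Q(w)
    &&\text{as $Q(u)\geq2Q(w)$,}\\
  &=\ip{w}{Aw}-\ip{u}{Au}
    &&\text{as the degree terms cancel,}\\
  &\leq\ip{w}{\Delta_Aw}-\ip{u}{\Delta_Au}
    &&\text{as $Jw=0$ and $J\succeq0$,}\\
  &\leq2\alpha d\,\norm{w}^2
    &&\text{as $\norm{\Delta_A}\leq\alpha d$.}
\end{align*}
Since $2\alpha<1+c^-$, we conclude that $w=0$, so $\theta$ is fully synchronized.
\end{proof}

\section{Application: the threshold for regular graphs}\label{sec:regular}

Phases that wind once around the circle are the classical source of stable states
other than synchrony~\cite{WSG,TSS}, and McRae~\cite{McRae} used them to show that
his bound on the condition number is sharp. To reach $\alpha=1/3$, we place such a
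state on five clusters, arranged so that the extreme nontrivial eigenvalues of $A$
have the same absolute value.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Choose even integers $0<\ell<k$ such that $d:=5k$ and $\lambda:=\sqrt5\,\ell$ satisfy
$1/3<\lambda/d\leq\alpha$. This is possible because $1/3<1/\sqrt5$. Take five
clusters $V_a$, $a\in\ZZ/5\ZZ$, each with $k+\ell$ vertices. Put a $k$-regular graph
inside each cluster, join $V_a$ to $V_{a+1}$ completely, and join $V_a$ to $V_{a+2}$ by
a $(k-\ell)$-regular bipartite graph. The resulting graph is $d$-regular. Let
$\theta_x=2\pi a/5$ for $x\in V_a$, and let $z_x=e^{i\theta_x}$.

The vectors $z^j$, $j\in\ZZ/5\ZZ$, span the space $U$ of vectors that are constant on
each cluster. They satisfy $Az^j=\nu_jz^j$, where
\[
  \nu_j=k+2(k+\ell)\cos(2\pi j/5)+2(k-\ell)\cos(4\pi j/5).
\]
Thus $\nu_0=d$, $\nu_{\pm1}=\lambda$ and $\nu_{\pm2}=-\lambda$. From $Az=\lambda z$ we get
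$\sum_yA_{x,y}e^{i(\theta_y-\theta_x)}=\lambda$ for all $x$. So $\theta$
satisfies~\eqref{eq:first}, and its Hessian is $\lambda I-B$, where
$B_{x,y}=A_{x,y}\cos(\theta_x-\theta_y)$. Since $Bz^j=\frac12(\nu_{j-1}+\nu_{j+1})z^j$,
the Hessian has eigenvalue $0$ on $\one$, eigenvalue $(3\lambda-d)/2>0$ on $z^{\pm1}$,
and eigenvalue $\lambda>0$ on $z^{\pm2}$.

The symmetric matrices $A$ and $B$ preserve $U$, hence also $U^\perp$. Subtract $1$
from every entry of $A$ whose row and column lie in equal or consecutive clusters.
This does not change the action on $U^\perp$, and it leaves a symmetric matrix whose
absolute row sums are
\[
  \ell+2(k-\ell)=2k-\ell<(2-\sqrt5/3)k<5k/3<\lambda .
\]
So $A$ has norm less than $\lambda$ on $U^\perp$. The same argument applies to $B$,
which arises from $A$ by multiplying each block by a constant in $[-1,1]$.

It follows that $\norm{\Delta_A}=\lambda\leq\alpha d$ and that the Hessian at $\theta$ is
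positive definite on $\one^\perp$. Hence $\theta$ is a nondegenerate local minimum of
$\cE_G$ modulo global rotation, and an open set of initial states converges to
rotations of $\theta$.
\end{proof}

These graphs are $(n,d,\alpha,-\alpha,\alpha)$-expanders with $\alpha$ arbitrarily close
to $1/3$, so the constant $2$ in Theorem~\ref{thm:main} is also best possible.

\section{Application: Erd\H{o}s--R\'enyi graphs}\label{sec:gnp}

To apply Corollary~\ref{cor:degree}, we need a standard bound on the adjacency
matrix and a crude bound on the minimum degree. The first is a special case of a
theorem of Lei and Rinaldo~\cite[Theorem 5.2]{LR}.

\begin{theorem}\label{thm:norm}
For every $\eps>0$ there is $C>0$ such that, whenever $pn\geq\log n$, the adjacency
matrix of $G(n,p)$ satisfies $\norm{A-\mathbb{E}A}\leq C\sqrt{pn}$ with probability at
least $1-n^{-\eps}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
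Take $d=pn$, with $n$ large enough that $d>1$. Since $\mathbb{E}A=p(J-I)$,
Theorem~\ref{thm:norm} gives $\norm{\Delta_A}\leq(C+1)\sqrt d$ with probability at
least $1-n^{-\eps}$. Put $K=3(C+1)$. The degree $X$ of a given vertex is binomial with
parameters $n-1$ and $p$, so Markov's inequality for $d^{-X}$ gives
\[
  \mathbb{P}\bigl(X\leq K\sqrt d\,\bigr)
  \leq d^{K\sqrt d}\,(1-p+p/d)^{n-1}
  \leq\exp\bigl(K\sqrt d\log d-d+2\bigr)
  =e^{-(1-o(1))d}.
\]
As $d\geq(1+\eps)\log n$, a union bound shows that $\dmin>K\sqrt d$ with probability
at least $1-n^{-\eps+o(1)}$. When both events hold, $\dmin>3\norm{\Delta_A}$, and
Corollary~\ref{cor:degree} applies.
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

The doubling lemma also gives the criterion of Rakoto Endor, Waldspurger, and McRae
in one line. Its proof allows signed edge weights, as long as $L\succeq0$. Let $P$ be a
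positive diagonal matrix, and let $\lambda_2$ and $\lambda_n$ be the second smallest
and the largest eigenvalues of $P^{-1/2}LP^{-1/2}$. Define $w$ and $u$ as in
Section~\ref{sec:doubling}, but choose $\rho$ so that $\ip{w}{P\one}=0$. Then
\begin{equation}\label{eq:condition}
  2\lambda_2\ip{w}{Pw}\leq2Q(w)\leq Q(u)\leq\lambda_n\ip{u}{Pu}=\lambda_n\ip{w}{Pw},
\end{equation}
so $w=0$ whenever $\lambda_n<2\lambda_2$.

Those authors treat unit vectors $s_x\in\RR^r$ for every $r\geq2$, and the
simplification carries over. Extend $Q$ to vector- and matrix-valued functions by
summing over coordinates. Second-order stability now means that $(Ls)_x=\mu_xs_x$
for some real $\mu_x$, and that $Q(v)\geq\sum_x\mu_x|v_x|^2$ whenever $v_x\perp s_x$ for
all $x$. Summing this inequality over the $r$ columns of $I-s_xs_x^\top$ gives
$Q(ss^\top)\geq(r-1)Q(s)$. Let $\Pi$ be the orthogonal projection onto symmetric
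matrices of trace zero. With $\rho\in\RR^r$ the $P$-weighted mean of $s$, put
$w_x=s_x-\rho$ and
\[
  u_x:=\Pi(s_xw_x^\top)=(s_xs_x^\top-I/r)-\Pi(s_x\rho^\top).
\]
The cross term in $Q(u)$ is a multiple of $\sum_x\mu_x\ip{s_x}{\rho}$, which vanishes
as before, so $Q(u)\geq(r-1)Q(w)$. At each vertex,
\[
  |u_x|^2=\tfrac12|w_x|^2+\bigl(\tfrac12-\tfrac1r\bigr)\ip{s_x}{w_x}^2
  \leq\bigl(1-\tfrac1r\bigr)|w_x|^2 .
\]
Arguing as in~\eqref{eq:condition} gives $w=0$ whenever $\lambda_n<r\lambda_2$, which is
their condition.

The least degree at which random regular graphs synchronize remains unknown.
Carvallo, Groisman, and Mitsche~\cite{CGM} recently showed that random $3$-regular
graphs are not globally synchronizing with high probability, so it lies between $4$
and $35$. By Proposition~\ref{prop:sharp}, no condition on $\alpha$ alone can lower
the upper bound. The graphs in that proposition are dense, however, and it would be
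interesting to know whether a version of the doubling lemma can exploit the
tree-like neighborhoods of a sparse random graph.

\end{document}
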